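\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A gradient estimate for static potentials]{A gradient estimate for static potentials on asymptotically Schwarzschild ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C99; Secondary 53C20}

\begin{abstract}
Miao and Tam proved that a static potential $f$ on an asymptotically Schwarzschild end of nonzero mass is bounded and has a sign near infinity. We give a one-page proof. Integrating the static equation once around a large circle yields $|\nabla f|\le C|x|^{-2}|f|$, from which both conclusions follow. By a separate short argument we also recover their theorem that a non-flat asymptotically flat $3$-manifold has at most one static potential up to scaling.
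\end{abstract}

\maketitle

\section{Introduction}

Static potentials are the obstruction to the localized deformations of scalar curvature constructed by Corvino \cite{Corvino}.

\begin{definition}
A \emph{static potential} on a connected Riemannian manifold $(M,g)$ is a function $f\not\equiv0$ satisfying
\begin{equation}\label{eq-static}
-(\Delta f)g+\nabla^2f-f\Ric=0 .
\end{equation}
\end{definition}

For scalar-flat metrics, \eqref{eq-static} reduces to
\begin{equation}\label{eq-vacuum}
\nabla^2f=f\Ric,\qquad \Delta f=0 .
\end{equation}
These are the vacuum Einstein equations for $-f^2dt^2+g$ on the set where $f\ne0$. It is therefore useful to know when this set contains a neighborhood of infinity. The linear functions on $\R^3$ show that it need not.

\begin{definition}
A Riemannian $3$-manifold $(M,g)$, possibly with boundary, is \emph{asymptotically flat} if it is the union of a compact set and finitely many ends, each a copy of $\{x\in\R^3: |x|\ge\rho\}$ on which
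\begin{equation}\label{eq-AF}
g_{ij}=\delta_{ij}+O_2(|x|^{-\tau}),\qquad \tau>\tfrac12 .
\end{equation}
An end is \emph{asymptotically Schwarzschild} of mass $m$ if
\begin{equation}\label{eq-AS}
g_{ij}=\Big(1+\frac m{2|x|}\Big)^4\delta_{ij}+O_2(|x|^{-2}).
\end{equation}
Here $u=O_l(|x|^{-s})$ means $|\p^ku|\le C|x|^{-s-k}$ for $0\le k\le l$.
\end{definition}

The purpose of this note is to give a simple proof of the main theorem of Miao and Tam \cite[Theorem 1.1]{MT}.

\begin{thm}[Miao--Tam]\label{thm-main}
Let $E$ be an asymptotically Schwarzschild end, of mass $m\ne0$, in an asymptotically flat $3$-manifold with or without boundary. Then every static potential $f$ on $E$ is bounded, and outside a compact set it is everywhere positive or everywhere negative.
\end{thm}

The proof in \cite{MT} first shows that $f$ grows at most linearly and has an expansion $f=a\cdot x+o(|x|)$, a result that goes back to Beig and Chru\'sciel \cite{BC96}. If $a\ne0$, the zero set of $f$ is shown to be a graph near infinity, and an identity of Tod \cite{Tod} for the Ricci tensor along this graph gives a contradiction. If $a=0$, an iteration shows that $f$ is bounded, and the maximum principle for minimal surfaces gives it a sign.

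Our proof needs none of these steps. Its one tool is Proposition \ref{prop-gradient}, which gives
\begin{equation}\label{eq-intro}
|\nabla f|\le C|x|^{-2}|f|\qquad\text{for }|x|\ge r_0,
\end{equation}
with $C$ and $r_0$ independent of $f$. The idea is that the static equation prescribes how the gradient of $f$ changes along a curve. Around a coordinate circle of radius $r$, a gradient of unit size tangent to the plane of the circle would turn through an angle of about $3\pi m/r$. Since it must return to its initial value, the gradient has to be small.

There are other approaches to unbounded potentials. Beig and Chru\'sciel \cite[Proposition 2.2]{BC97} exclude boost-type Killing fields by using the Lorentz covariance of the ADM four-momentum. As noted in \cite{MT}, this can be applied to static potentials once a large enough spacetime development has been constructed. Galloway and Miao \cite{GM} and Huang, Martin and Miao \cite{HMM} use area minimizing surfaces, under global hypotheses on $M$. The closest precedent we know for our argument is the proof of \cite[Proposition 3.1]{BC96}. There the mass is shown to vanish in the presence of an asymptotically spacelike translation, by asymptotic analysis in harmonic coordinates followed by an integration along lines. We have not found \eqref{eq-intro}, or its derivation from a single circle, in the literature.

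We also give short proofs of the other two theorems stated in the introduction of \cite{MT}. They are independent of Theorem \ref{thm-main}. Write $\F$ for the vector space of solutions of \eqref{eq-vacuum} on $M$.

\begin{thm}[Miao--Tam]\label{thm-dim}
A connected asymptotically flat $3$-manifold, with or without boundary, is flat if $\dim\F\ge2$.
\end{thm}

\begin{thm}[Miao--Tam]\label{thm-local}
A connected Riemannian $3$-manifold is flat if two linearly independent elements of $\F$ have a common zero. It is also flat if $\dim\F\ge3$.
\end{thm}

Both follow from one conserved quantity, Proposition \ref{prop-conserved}. This replaces the study of zero sets and the use of analyticity in \cite{MT}, which Medvedev \cite{Medvedev} has recently carried over to nonzero scalar curvature.

Section \ref{sec-local} contains the local facts and the proof of Theorem \ref{thm-local}. Theorem \ref{thm-main} is proved in Section \ref{sec-AS}, which uses only Lemma \ref{lma-jet} from Section \ref{sec-local}. Theorem \ref{thm-dim} is proved in Section \ref{sec-AF}.

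\section{Local properties of static potentials}\label{sec-local}

Here $(M,g)$ is any connected Riemannian $3$-manifold, and $R$ is its scalar curvature. The trace of \eqref{eq-static} is $\Delta f=-\frac12Rf$, so a static potential satisfies
\begin{equation}\label{eq-hess}
\nabla^2f=fG,\qquad G=\Ric-\tfrac12Rg .
\end{equation}
The first lemma is standard (cf. \cite{Corvino}).

\begin{lma}\label{lma-jet}
Let $f$ be a static potential and let $F=f^2+|\nabla f|^2$. For any curve $\gamma$ from $p$ to $q$,
\begin{equation}\label{eq-gronwall}
F(q)\le F(p)\exp\int_\gamma(1+|G|)\,ds .
\end{equation}
In particular, $f$ and $\nabla f$ have no common zero.
\end{lma}

\begin{proof}
By \eqref{eq-hess}, $\nabla F=2f\nabla f+2fG(\nabla f)$. Hence $|\nabla F|\le(1+|G|)F$, which integrates to \eqref{eq-gronwall}. If $F$ vanished at one point, it would vanish everywhere.
\end{proof}

The rest of this section is needed only for Theorems \ref{thm-dim} and \ref{thm-local}.

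\begin{prop}\label{prop-conserved}
Let $f_1,f_2\in\F$ be linearly independent, and let $X=f_1\nabla f_2-f_2\nabla f_1$. Then $|X|^3|\Ric|$ is constant on $M$. If this constant is zero, $g$ is flat.
\end{prop}

\begin{proof}
By Lemma \ref{lma-jet}, the set $\{f_1\ne0\}$ is dense. The trace of \eqref{eq-vacuum} gives $f_1R=0$, so $R=0$. If $X(p)=0$, then $f_1(p)f_2-f_2(p)f_1$ vanishes at $p$ together with its gradient. It therefore vanishes identically, and so $f_1(p)=f_2(p)=0$. Thus $U=\{X\ne0\}$ is dense as well.

By \eqref{eq-vacuum}, $\nabla_ZX=df_1(Z)\nabla f_2-df_2(Z)\nabla f_1$, so $X$ is a Killing field. Differentiating again,
\[
\nabla^2_{Y,Z}X=\Ric(Y,Z)X-\la X,Z\ra\Ric(Y).
\]
On $U$ put $\xi=X/|X|$, and let $\{Y,Z,\xi\}$ be any orthonormal frame. Then
\[
\Rm(Y,\xi)\xi=|X|^{-1}\big(\nabla^2_{Y,\xi}X-\nabla^2_{\xi,Y}X\big)=-\Ric(Y).
\]
Pairing with $\xi$ gives $\Ric(Y,\xi)=0$. Pairing with $Y$ shows that the plane spanned by $Y$ and $\xi$ has sectional curvature $-\Ric(Y,Y)$. In dimension three this curvature also equals $\frac12R-\Ric(Z,Z)=-\Ric(Z,Z)$. Hence $\Ric$ is a multiple of $g$ on $\xi^\perp$. As it is trace-free,
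\[
\Ric=\lambda\,(g-3\,\xi^\flat\otimes\xi^\flat)
\]
for a smooth function $\lambda$ on $U$. Since $X$ is Killing, we have $\xi(\lambda)=0$, $\operatorname{div}\xi=0$ and $\nabla_\xi\xi=-\nabla\log|X|$. The contracted Bianchi identity now reads
\[
0=\operatorname{div}\Ric=d\lambda+3\lambda\,d\log|X|=|X|^{-3}\,d\big(\lambda|X|^3\big).
\]
So the smooth function $|X|^6|\Ric|^2$ has zero differential on the dense set $U$, and is constant on $M$. If it is zero, then $\Ric=0$ on $U$, hence on $M$, and $g$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
At a common zero of $f_1$ and $f_2$ we have $X=0$, so Proposition \ref{prop-conserved} shows that $g$ is flat. If $\dim\F\ge3$, the elements of $\F$ vanishing at a given point form a space of dimension at least two, and the first assertion applies.
\end{proof}

\begin{remark}
It is known that $X$ is a Killing field \cite{Lafontaine,HPW}. The form of $\Ric$ above is due to Tod \cite{Tod}, and the conserved quantity is implicit in his local normal form for these metrics. Along $f_1^{-1}(0)$ it reduces to the one in \cite[Lemma 2.4]{MT}. A similar curvature computation is used by Sheng and Yi \cite[Section 2]{SY} to prove an $n$-dimensional version of the second assertion of Theorem \ref{thm-local}.
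\end{remark}

\section{Static potentials on an asymptotically Schwarzschild end}\label{sec-AS}

Let $g$ be a smooth metric on $E=\{|x|\ge\rho\}$ satisfying \eqref{eq-AS} with $m\ne0$. Write $r=|x|$, $\omega=x/r$ and $S_r=\{|x|=r\}$. Let $Df$ and $D^2f$ be the coordinate gradient and Hessian of $f$. In this section norms and dot products are Euclidean, $r$ is large, and the constants in $O(\cdot)$ depend only on $g$.

Since $g_{ij}=(1+2m/r)\delta_{ij}+O_2(r^{-2})$, we have the familiar expansions (cf. \cite[Lemma 1.2]{HY})
\begin{align*}
\Gamma^k_{ij}&=\frac m{r^2}\big(\omega_k\delta_{ij}-\omega_i\delta_{jk}-\omega_j\delta_{ik}\big)+O_1(r^{-3}),\\
R_{ij}&=\p_k\Gamma^k_{ij}-\p_i\Gamma^k_{kj}+O(r^{-4})=\frac m{r^3}\big(\delta_{ij}-3\omega_i\omega_j\big)+O(r^{-4}).
\end{align*}
The leading term of $R_{ij}$ is trace-free, so $G_{ij}$ has the same expansion. In coordinates, \eqref{eq-hess} is $\p_i\p_jf=\Gamma^k_{ij}\p_kf+fG_{ij}$. Contracting with a unit vector $T\perp\omega$ gives
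\begin{equation}\label{eq-tangential}
(D^2f)T=\frac m{r^2}\Big[(Df\cdot\omega)T-(Df\cdot T)\omega+\frac fr\,T\Big]
+O\Big(\frac{|Df|}{r^3}+\frac{|f|}{r^4}\Big).
\end{equation}

\begin{prop}\label{prop-gradient}
There are constants $C$ and $r_0>\rho$, depending only on $g$, such that every static potential $f$ on $E$ satisfies
\[
\max_{S_r}|Df|\le\frac C{r^2}\min_{S_r}|f|\qquad\text{for all }r\ge r_0 .
\]
\end{prop}

\begin{proof}
Fix $r$ and set
\[
A=\max_{S_r}|Df|,\qquad N=A+\frac1r\min_{S_r}|f| .
\]
Any two points of $S_r$ are joined by an arc of length at most $\pi r$. Hence $|Df|\le N$ and $|f|\le\pi rN$ on $S_r$.

Let $p\in S_r$ be a point where $|Df|=A$. Choose orthonormal vectors $e_1,e_2$ such that $Df(p)=Ae_1$ and $p$ lies in their span. Then $p$ is on the circle $\theta\mapsto r\omega(\theta)$, where
\[
\omega=\cos\theta\,e_1+\sin\theta\,e_2,\qquad T=\omega'=-\sin\theta\,e_1+\cos\theta\,e_2 .
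\]
Along this circle put $w=Df$ and $\phi=f/r$. These are $2\pi$-periodic functions of $\theta$ of size $O(N)$. We have $\phi'=w\cdot T$, and \eqref{eq-tangential} becomes
\begin{equation}\label{eq-ode}
w'=\frac mr\big[(w\cdot\omega)T-(w\cdot T)\omega+\phi T\big]+O(Nr^{-2}).
\end{equation}
In particular $w'=O(Nr^{-1})$. Starting from $p$, we find that on the whole circle
\begin{equation}\label{eq-frozen}
w=Ae_1+O(Nr^{-1}).
\end{equation}

Now subtract $\frac mr(\phi\omega)'=\frac mr[(w\cdot T)\omega+\phi T]$ from \eqref{eq-ode}, take the $e_2$-component, and insert \eqref{eq-frozen}:
\begin{align*}
\Big(w-\frac mr\phi\,\omega\Big)'\cdot e_2
&=\frac mr\big[(w\cdot\omega)\cos\theta-2(w\cdot T)\sin\theta\big]+O(Nr^{-2})\\
&=\frac{mA}r\big(\cos^2\theta+2\sin^2\theta\big)+O(Nr^{-2}).
\end{align*}
The left side is the derivative of a periodic function. Integrating over $[0,2\pi]$, we obtain
\[
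0=\frac{3\pi mA}r+O(Nr^{-2}).
\]
Since $m\ne0$, there is a constant $C_1$, depending only on $g$, with
\[
A\le\frac{C_1N}r=\frac{C_1}r\,A+\frac{C_1}{r^2}\min_{S_r}|f| .
\]
For $r\ge2C_1$ the first term on the right is at most $A/2$, and the proposition follows with $C=2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-gradient}, a zero of $f$ in $\{r\ge r_0\}$ would also be a zero of $Df$, contrary to Lemma \ref{lma-jet}. So $f$ has one sign on this connected set, and there
\begin{equation}\label{eq-log}
\big|D\log|f|\big|\le Cr^{-2}.
\end{equation}
Integrating along rays gives $|f|\le e^{C/r_0}\max_{S_{r_0}}|f|$ for $r\ge r_0$. The remaining part of $E$ is compact, so $f$ is bounded. (If $f$ is given only for $r>\rho$, apply \eqref{eq-gronwall} to radial segments running inward from $S_{r_0}$.)
\end{proof}

\begin{remark}
Integrating \eqref{eq-log} along rays and along spheres shows moreover that $f=c+O(r^{-1})$ for a constant $c\ne0$. The Schwarzschild potential $(1-\frac m{2r})/(1+\frac m{2r})$ shows that the power $r^{-2}$ in Proposition \ref{prop-gradient} is sharp.
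\end{remark}

\section{Static potentials on an asymptotically flat end}\label{sec-AF}

We now assume only \eqref{eq-AF}, where we may take $\frac12<\tau<1$. For Theorem \ref{thm-dim} we need the leading term of a static potential. This is known (cf. \cite{BC96} and \cite[Proposition 3.1]{MT}), and we include a proof. Constants may now depend on $f$.

\begin{lma}\label{lma-linear}
If $f$ is a static potential on an end satisfying \eqref{eq-AF}, then for some $a\in\R^3$,
\[
Df=a+O(r^{-\tau}),\qquad f=a\cdot x+O(r^{1-\tau}).
\]
\end{lma}

\begin{proof}
Fix $r_1>\rho$. By \eqref{eq-AF} and \eqref{eq-hess},
\[
|D^2f|\le Cr^{-1-\tau}\big(|Df|+|f|/r\big)\qquad\text{for }r\ge r_1 .
\]
Let $\Lambda(r)$ be the maximum of $|Df|$ on $\{r_1\le|x|\le r\}$. Integration along rays gives first $|f|\le C+r\Lambda(r)$ on $S_r$, and then
\[
\Lambda(r)\le\Lambda(r_1)+C\int_{r_1}^rs^{-1-\tau}\big(1+\Lambda(s)\big)\,ds .
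\]
By Gronwall's inequality $\Lambda$ is bounded, so $D^2f=O(r^{-1-\tau})$. It follows that $Df$ converges along each ray with error $O(r^{-\tau})$, and that its oscillation on $S_r$ is $O(r^{-\tau})$. This proves the first expansion. The second follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Let $f_1,f_2\in\F$ be linearly independent. On one end, let $a_1,a_2$ be the vectors given by Lemma \ref{lma-linear}, and choose a coordinate ray orthogonal to both. Along it, $f_1$ and $f_2$ are $O(r^{1-\tau})$ and their gradients are bounded. Thus $X=f_1\nabla f_2-f_2\nabla f_1$ is $O(r^{1-\tau})$ on the ray. Since $|\Ric|=O(r^{-2-\tau})$,
\[
|X|^3|\Ric|=O(r^{1-4\tau})\longrightarrow0
\]
along the ray. By Proposition \ref{prop-conserved}, $(M,g)$ is flat.
\end{proof}

\end{document}
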